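\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\Po}{\mathsf{P}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\nor}[1]{\| #1\|}

\title[Riesz transforms by a convexity argument]{Riesz transforms on $\RCD(K,\infty)$ spaces\\ by a convexity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21. Secondary 42B20, 46E36.}
\keywords{Riesz transforms; Metric measure spaces; Poisson semigroup.}

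\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carbonaro, Tamanini and Trevisan on the $L^p$-boundedness of Riesz transforms on $\RCD(K,\infty)$ spaces, for all $1<p<\infty$ and with a smaller constant. We show that a difference of two integrals of $p$-th powers is convex along the Poisson semigroup and vanishes at infinity. Curvature enters only through two standard gradient estimates for the heat flow on functions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this note is to give an elementary proof of the Riesz transform inequalities on metric measure spaces with a Riemannian Ricci lower bound and no bound on the dimension. Set $K_-=\max\{0,-K\}$ and $p^*=\max\{p,p/(p-1)\}$; the remaining notation is fixed in Section~\ref{sec:notation}.

\begin{theorem}\label{thm:main}
Let $K\in\R$, let $(\X,\mathbf d,\mm)$ be an $\RCD(K,\infty)$ space and let $1<p<\infty$. With $c_p=10(p^*-1)$, every $f\in W^{1,2}(\X)$ satisfies
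\begin{align}
\nor{\dd f}_p&\le c_p\nor{\sqrt{K_--\Delta}\,f}_p,\label{eq:direct}\\
\nor{\sqrt{K_--\Delta}\,f}_p&\le \sqrt{K_-}\,\nor{f}_p+c_p\nor{\dd f}_p.\label{eq:reverse}
\end{align}
\end{theorem}

The norms are allowed to be infinite, and the term containing $\nor f_p$ is absent if $K_-=0$. With the larger constant $16p^*$, this is the main theorem of Carbonaro, Tamanini and Trevisan \cite[Theorem 1.1]{CTT}. Linear growth in $p^*$ is optimal already on the real line \cite{Pic}.

\subsection{Related literature}
Inequalities of this type are due to Meyer \cite{Mey} for Gaussian measures and to Bakry \cite{Bak85,Bak87} under curvature lower bounds. On $\RCD(K,\infty)$ spaces they were obtained independently by Esaki, Xu and Kuwae \cite{EXK}, who apply Littlewood--Paley theory in the larger class of tamed spaces, and in \cite{CTT}. The latter proof follows Carbonaro and Dragi\v cevi\'c \cite{CD}. It pairs the Riesz transform with an arbitrary $1$-form, evolves this form by the Poisson semigroup of the Hodge Laplacian, and estimates the resulting bilinear integral with a mollified Nazarov--Treil Bellman function. This requires Gigli's second order calculus \cite{Gig}, including the covariant derivative and the measure-valued Ricci tensor.

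Two recent methods work with functions only. Building on Ouyang, Spector and Stockdale \cite{OSS}, Chen, Jiang, Li and Li \cite{CJLL} solve an obstacle problem to prove that $\dd(-\Delta)^{-1/2}$ is of weak type $(1,1)$, and then interpolate. This covers $1<p\le2$ without any curvature assumption, and applies to $\RCD(K,\infty)$ spaces. For $p>2$, Chen, Duong, Li and Yan \cite{CDLY} treat manifolds on which $|\dd e^{t\Delta}f|^2\le Ce^{t\Delta}|\dd f|^2$. They combine a weighted Rellich identity with maximal functions, square functions and a stopping argument, and do not track the dependence on $p$. Both results hold in situations that our method does not reach.

\subsection{Comments on the proof technique}
Our model is P.~Stein's proof \cite{PSt} of the theorem of M.~Riesz. If $F$ is holomorphic and $g=\operatorname{Re}F$, then
\[
\Delta|F|^p=p^2|F|^{p-2}|F'|^2,\qquad \Delta|g|^p=p(p-1)|g|^{p-2}|F'|^2,
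\]
and for $p\le2$ the theorem follows by comparing the right-hand sides. As in Stein and Weiss \cite{SW}, we replace $F$ by the space-time gradient of the Poisson extension $u$ of $f$, and take $g=-\partial_tu$. The second identity survives, and is the basis of Littlewood--Paley theory \cite{ESt}. The first does not, because the derivatives of $g$ no longer control the Hessian of $u$ pointwise.

The observation of this note is that enough control is restored by integrating over $\X$ at a fixed time. After one integration by parts, the Hessian appears only through $\dd|F|$, and this term is bounded by testing Kato's inequality with one explicit weight. For $p<2$ the outcome is that, up to a regularization,
\[
t\longmapsto 5\int_\X|g|^p\,\de\mm-(p-1)\int_\X|F|^p\,\de\mm
\]
is convex. It vanishes at infinity, so it is non-negative. For $p\ge2$ the same reasoning applies with $|F|^2+\lambda g^2$ in place of $g^2$.

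Thus no Hodge Laplacian, covariant derivative, Ricci measure or bilinear embedding appears, and no Bellman function has to be constructed. We also use no interpolation, maximal or square function theorem, and infinite measures need no separate treatment. Beyond first order calculus, we quote only the heat flow estimates \eqref{eq:BE} and \eqref{eq:Lip}. They belong to the basic theory on which \cite{Gig} is built, and on $\R^n$ both are immediate.

Several ingredients are classical. Deriving a Kato inequality from semigroup domination goes back to \cite{HSU,Sim}. Testing Bochner's inequality with functions of the gradient is a familiar device for $p$-Laplace equations, see e.g.\ \cite{CM}. The duality leading from \eqref{eq:direct} to \eqref{eq:reverse} is in \cite{Bak85}, and a truncation similar to ours is used in \cite{CDLY}.

\subsection{Further questions}
\begin{enumerate}
\item We have not optimized the constants. How far can they be lowered by replacing powers with other functions of $|F|$ and $g$?
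\item Does the argument extend to the distributional curvature bounds considered in \cite{EXK}?
\end{enumerate}

\subsection{Structure of the paper}
Section~\ref{sec:notation} lists the facts that we quote and proves two lemmas on Poisson extensions. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}.

\section{Notation and basic facts}\label{sec:notation}

\subsection{\texorpdfstring{$\RCD$}{RCD} spaces}
We fix an $\RCD(K,\infty)$ space $(\X,\mathbf d,\mm)$, see \cite{AGS14,AGMR,Gig}. Functions are real-valued and pointwise relations hold $\mm$-a.e. Integrals with no specified domain are over $\X$ with respect to $\mm$, and $\nor\cdot_r$ is the norm of $L^r=L^r(\X,\mm)$.

\subsubsection*{Sobolev calculus}
The space $W^{1,2}=W^{1,2}(\X)$ is a Hilbert space, and differentials have a pointwise scalar product $\ang{\cdot,\cdot}$. If $v_1,\dots,v_k\in W^{1,2}\cap L^\infty$ and $\Phi\in C^1(\R^k)$, then $\Phi(v)-\Phi(0)\in W^{1,2}$ and $\dd\Phi(v)=\sum_i\partial_i\Phi(v)\,\dd v_i$, constants having zero differential.

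We call \emph{weight} a bounded function $\varphi\ge0$ that differs from an element of $W^{1,2}$ by a constant. If $\varphi$ is a weight and $v\in W^{1,2}\cap L^\infty$, then $\varphi v\in W^{1,2}$ and $\dd(\varphi v)=\varphi\,\dd v+v\,\dd\varphi$.

\subsubsection*{Heat flow}
The self-adjoint operator $-\Delta$ is associated with the Dirichlet form $\int\ang{\dd v,\dd\psi}$. The heat flow $\h_s=e^{s\Delta}$ preserves positivity and contracts every $L^r$, $1\le r\le\infty$. By the spectral theorem, $v\in L^2$ belongs to $W^{1,2}$ if and only if $s^{-1}\int v(v-\h_sv)$ stays bounded as $s\downarrow0$, and
\begin{equation}\label{eq:form}
\lim_{s\downarrow0}\frac1s\int\psi\,(v-\h_sv)=\int\ang{\dd\psi,\dd v},\qquad v,\psi\in W^{1,2}.
\end{equation}

\subsubsection*{Gradient estimates}
For every $s>0$,
\begin{align}
|\dd\h_sv|&\le e^{-Ks}\,\h_s|\dd v|, && v\in W^{1,2},\label{eq:BE}\\
2\Big(\int_0^se^{2K\tau}\,\de\tau\Big)|\dd\h_sv|^2&\le \h_s(v^2), && v\in L^2.\label{eq:Lip}
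\end{align}
The first is the Bakry--\'Emery estimate in the form proved by Savar\'e \cite{Sav}. For the second, see \cite[Corollary 2.3]{AGS15}; we need it only to justify differentiation in time.

\subsection{Poisson semigroup}
Throughout we write
\[
a=K_-,\qquad L=a-\Delta,\qquad A=L^{1/2},\qquad \Po_t=e^{-tA}.
\]
The domain of $A$ is $W^{1,2}$, and
\begin{equation}\label{eq:L2}
\int Av\,A\psi=\int\big(\ang{\dd v,\dd\psi}+av\psi\big),\qquad v,\psi\in W^{1,2}.
\end{equation}
The subordination formula reads
\[
\Po_t=\int_0^\infty k_t(s)\,e^{-as}\h_s\,\de s,\qquad k_t(s)=\frac{t\,e^{-t^2/(4s)}}{2\sqrt\pi\,s^{3/2}}.
\]
Together with the spectral theorem it gives, for $f\in L^2$ and $1\le r\le\infty$,
\begin{equation}\label{eq:decay}
\nor{\Po_tf}_r\le e^{-t\sqrt a}\nor f_r,\qquad \nor{A\Po_tf}_2\le t^{-1}\nor f_2 .
\end{equation}
Let $\cB$ be the Banach space of those $v\in W^{1,2}$ for which $\nor v_\cB=\nor v_2+\nor v_\infty+\nor{\dd v}_2+\nor{\dd v}_\infty$ is finite.

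\begin{lemma}[smoothness]\label{lem:smooth}
If $f\in L^2\cap L^\infty$, then $t\mapsto\Po_tf$ is a smooth curve from $(0,\infty)$ to $\cB$. The curve and its first derivative are bounded for $t\ge1$.
\end{lemma}

\begin{proof}
By \eqref{eq:Lip}, $\nor{\h_sf}_\cB\le C(1+s^{-1/2})$, where $C$ depends on $K$ and $f$. Hence the linear map $k\mapsto\int_0^\infty k(s)e^{-as}\h_sf\,\de s$, with the integral taken in $W^{1,2}$, is bounded from $L^1((1+s^{-1/2})\,\de s)$ to $\cB$. The explicit curve $t\mapsto k_t$ has both stated properties in this weighted $L^1$ space.
\end{proof}

\subsection{The full gradient}
For $v\in W^{1,2}$ put
\[
\D v=(\dd v,\sqrt a\,v,Av),\qquad \ang{\D v,\D\psi}=\ang{\dd v,\dd\psi}+av\psi+Av\,A\psi .
\]
Given $f\in L^2\cap L^\infty$ and $t>0$, we use the notation
\begin{equation}\label{eq:notation}
u=\Po_tf,\qquad g=Au=-\partial_tu,\qquad w=|\D u|,\qquad z=|\D g|.
\end{equation}
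Since $Ag=Lu=-\partial_tg$, this means that
\[
w^2=|\dd u|^2+au^2+g^2,\qquad z^2=|\dd g|^2+ag^2+(Lu)^2 .
\]
By Lemma~\ref{lem:smooth}, the functions $u$, $g$, $Lu=\partial_t^2u$ and $Lg=\partial_t^2g$ belong to $\cB$. In particular $w,z\in L^2\cap L^\infty$.

\begin{lemma}[weighted estimates]\label{lem:weighted}
For every $t>0$ we have $w\in W^{1,2}$. Moreover, for every weight $\varphi$,
\begin{gather}
\int\varphi\big((Lu)^2+gLg\big)=\int\big(\varphi z^2+g\ang{\dd\varphi,\dd g}\big),\label{eq:g}\\
\int\big(\varphi|\dd w|^2+w\ang{\dd\varphi,\dd w}\big)\ \le\ \int\varphi\ang{\D u,\D Lu}\ \le\ \int\big(\varphi z^2+w|\dd\varphi|\,z\big).\label{eq:two}
\end{gather}
\end{lemma}

\begin{proof}
Testing $Lg$ with $\varphi g$ and $Lu$ with $\varphi Lu$, we get
\begin{align*}
\int\varphi\,gLg&=\int\big(\varphi(|\dd g|^2+ag^2)+g\ang{\dd\varphi,\dd g}\big),\\
\int\varphi\big(\ang{\dd u,\dd Lu}+auLu\big)&=\int\big(\varphi(Lu)^2-Lu\,\ang{\dd\varphi,\dd u}\big).
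\end{align*}
The first identity gives \eqref{eq:g}. Their sum gives the upper bound in \eqref{eq:two}, because $|g\,\dd g-Lu\,\dd u|\le wz$ by the Cauchy--Schwarz inequality.

The lower bound is Kato's inequality. Recall that $a\ge0$, that $a+K\ge0$, and that $A$ commutes with $e^{-sL}=e^{-as}\h_s$. So \eqref{eq:BE} and Minkowski's inequality for the positive operator $\h_s$ yield
\[
|\D e^{-sL}u|\le\big((\h_s|\dd u|)^2+a(\h_su)^2+(\h_sg)^2\big)^{1/2}\le\h_sw .
\]
Consequently
\[
w\,\frac{w-\h_sw}{s}\le\Big\langle\D u,\D\frac{u-e^{-sL}u}{s}\Big\rangle .
\]
As $s\downarrow0$ we have $(u-e^{-sL}u)/s\to Lu$ in $W^{1,2}$, so the right-hand side tends to $\ang{\D u,\D Lu}$ in $L^1$. Integrating over $\X$ shows that $w\in W^{1,2}$. Now multiply by $\varphi$ before integrating, and apply \eqref{eq:form} with $v=w$ and $\psi=\varphi w$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

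The theorem is a consequence of the following estimate at a positive time.

\begin{proposition}[estimate for Poisson extensions]\label{prop:main}
Let $f\in L^2\cap L^\infty$ and $t>0$. In the notation \eqref{eq:notation},
\[
\nor w_p^2\le e\,p(p-1)\nor g_p^2\quad\text{if }2\le p<\infty,\qquad
\nor w_p^p\le\frac5{p-1}\nor g_p^p\quad\text{if }1<p<2 .
\]
In particular, $\nor{\dd\Po_tf}_p\le5(p^*-1)\nor{A\Po_tf}_p$ for every $1<p<\infty$.
\end{proposition}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The operator $S_n=\int_{1/n}^n\Po_s\,\de s$ is bounded from $L^2$ to $W^{1,2}$, and $AS_n=\Po_{1/n}-\Po_n$. For $\psi\in L^2\cap L^\infty$, apply Proposition~\ref{prop:main} to $\int_0^{n-1/n}\Po_s\psi\,\de s$ at time $1/n$. Since $\nor{AS_n\psi}_p\le2\nor\psi_p$, this gives
\begin{equation}\label{eq:trunc}
\nor{\dd S_n\psi}_p\le c_p\nor\psi_p .
\end{equation}
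By truncating $\psi$ and using Fatou's lemma, \eqref{eq:trunc} extends to all $\psi\in L^2$.

Let $f\in W^{1,2}$. By \eqref{eq:L2} and \eqref{eq:decay}, the differential of $S_nAf=\Po_{1/n}f-\Po_nf$ converges to $\dd f$ in $L^2$. Thus \eqref{eq:direct} follows from \eqref{eq:trunc} with $\psi=Af$ and Fatou's lemma.

Next let $q=p/(p-1)$ and $\psi\in L^2\cap L^q$. By \eqref{eq:decay}, $(\Po_{1/n}-\Po_n)Af\to Af$ in $L^2$ and $a\nor{S_n\psi}_q\le\sqrt a\nor\psi_q$. Using \eqref{eq:L2} and then \eqref{eq:trunc} with exponent $q$, we find
\begin{align*}
\int\psi\,Af=\lim_{n\to\infty}\int AS_n\psi\,Af&=\lim_{n\to\infty}\int\big(\ang{\dd S_n\psi,\dd f}+afS_n\psi\big)\\
&\le\big(c_q\nor{\dd f}_p+\sqrt a\nor f_p\big)\nor\psi_q .
\end{align*}
Since $c_q=c_p$, taking the supremum over $\nor\psi_q\le1$ proves \eqref{eq:reverse}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix $\varepsilon\in(0,1]$ and $\lambda>0$, and set
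\[
G=(\varepsilon^2+g^2)^{1/2},\qquad W=(\varepsilon^2+w^2)^{1/2},\qquad V=(W^2+\lambda g^2)^{1/2},
\]
so that $\varepsilon\le G\le W\le V$. At each time these are smooth functions of $w,g\in W^{1,2}\cap L^\infty$, so all the functions $\varphi$ chosen below are weights. For $U\in\{G,W,V\}$ define
\[
N_U(t)=\frac1p\int(U^p-\varepsilon^p),\qquad t>0 .
\]
By Lemma~\ref{lem:smooth}, $U^2-\varepsilon^2$ is a smooth curve of non-negative functions in $L^1\cap L^\infty$. Hence $N_U$ is finite and can be differentiated under the integral sign:
\begin{equation}\label{eq:second}
N_U''=\int U^{p-2}\Big(\tfrac12\partial_t^2(U^2)+(p-2)(\partial_tU)^2\Big).
\end{equation}
For $t\ge1$ the functions $w$ are uniformly bounded, so $0\le N_U\le C\nor w_2^2=2C\nor g_2^2$ with $C$ independent of $t$. By \eqref{eq:decay}, $N_U(t)\to0$ as $t\to\infty$. A convex function on $(0,\infty)$ that tends to zero at infinity is non-negative. Therefore, for any constant $c$,
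\begin{equation}\label{eq:principle}
N_W''\le c\,N_U''\ \text{ on }(0,\infty)\qquad\Longrightarrow\qquad N_W\le c\,N_U\ \text{ on }(0,\infty).
\end{equation}

We now compare second derivatives at a fixed time. From $\partial_t\D u=-\D g$ and $\partial_t^2\D u=\D Lu$ we obtain
\begin{equation}\label{eq:pointwise}
\begin{aligned}
\tfrac12\partial_t^2(W^2)&=z^2+\ang{\D u,\D Lu}, &\qquad (\partial_tW)^2&\le z^2,\\
\tfrac12\partial_t^2(G^2)&=(Lu)^2+gLg, & (\partial_tG)^2+|\dd G|^2&\le z^2 .
\end{aligned}
\end{equation}
Since $W\dd W=w\,\dd w$, $|\dd W|\le|\dd w|$ and $w\le W$, \eqref{eq:two} implies
\begin{equation}\label{eq:key}
\int\big(\varphi|\dd W|^2+W\ang{\dd\varphi,\dd W}\big)\ \le\ \int\varphi\ang{\D u,\D Lu}\ \le\ \int\big(\varphi z^2+W|\dd\varphi|\,z\big).
\end{equation}
Consider the finite quantities
\[
Y=\int W^{p-2}z^2,\qquad M=\int W^{p-2}|\dd W|\,z .
\]
By \eqref{eq:second}, \eqref{eq:pointwise} and the upper bound in \eqref{eq:key} with $\varphi=W^{p-2}$,
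\begin{equation}\label{eq:upper}
N_W''\le\max\{2,p\}\,Y+|p-2|\,M .
\end{equation}
In both ranges of $p$, we bound $M$ by comparing the two ends of \eqref{eq:key}.

\medskip
\noindent\emph{The case $p\ge2$.}
Let $J=\int W^{p-2}|\dd W|^2$, so that $M\le(J+Y)/2$. With $\varphi=W^{p-2}$, \eqref{eq:key} gives
\[
(p-1)J\le Y+(p-2)M\le Y+\tfrac{p-2}2(J+Y).
\]
Thus $J\le Y$, hence $M\le Y$, and \eqref{eq:upper} yields $N_W''\le2(p-1)Y$.

Next take $\varphi=V^{p-2}$, and note that $V\dd V=W\dd W+\lambda g\,\dd g$. We discard the last term in \eqref{eq:second} and use \eqref{eq:pointwise}, \eqref{eq:g} and the lower bound in \eqref{eq:key}:
\[
N_V''\ge\int\varphi\Big(\ang{\D u,\D Lu}+\lambda\big((Lu)^2+gLg\big)\Big)
\ge\int\big(\lambda\varphi z^2+V\ang{\dd\varphi,\dd V}\big)\ge\lambda Y .
\]
The last step holds because $\varphi\ge W^{p-2}$ and $V\ang{\dd\varphi,\dd V}=(p-2)\varphi|\dd V|^2\ge0$.

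By \eqref{eq:principle}, $\lambda N_W\le2(p-1)N_V$. Fix $t$ and let $\varepsilon\downarrow0$; the integrands are dominated by a multiple of $w^2$. The triangle inequality in $L^{p/2}$ then gives
\[
\lambda\nor w_p^p\le2(p-1)\int(w^2+\lambda g^2)^{p/2}\le2(p-1)\big(\nor w_p^2+\lambda\nor g_p^2\big)^{p/2}
\]
for every $\lambda>0$, all norms being finite. If $g=0$, then $w=0$ by \eqref{eq:L2}. Otherwise choose $\lambda=2\nor w_p^2/(p\nor g_p^2)$ and use $(1+2/p)^{p/2}\le e$ to obtain $\nor w_p^2\le e\,p(p-1)\nor g_p^2$.

\medskip
\noindent\emph{The case $1<p<2$.}
Let $Z=\int G^{p-2}z^2$, so that $Y\le Z<\infty$. By \eqref{eq:second}, \eqref{eq:pointwise} and \eqref{eq:g} with $\varphi=G^{p-2}$,
\[
N_G''=\int G^{p-2}\Big(z^2-(2-p)\big((\partial_tG)^2+|\dd G|^2\big)\Big)\ge(p-1)Z .
\]
We claim that $M\le3Z$. The weight $W^{p-2}$ would lose a factor $p-1$ here, so we modify it. Put
\[
\theta=G/W\in(0,1],\qquad \kappa=(p-1)+(2-p)\theta\in(0,1],\qquad \varphi=(1-\theta)W^{p-2}.
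\]
The chain rule gives
\[
W\dd\varphi=W^{p-2}\big((\kappa-1+\theta)\,\dd W-\dd G\big).
\]
Since $|\kappa-1+\theta|\le1$ and $|\dd G|\le z$, we have $W|\dd\varphi|\le W^{p-2}(|\dd W|+z)$. Hence \eqref{eq:key} yields
\[
\int W^{p-2}\big(\kappa|\dd W|^2-\ang{\dd G,\dd W}\big)\le2Y+M,
\qquad\text{so}\qquad
\int\kappa W^{p-2}|\dd W|^2\le2(Z+M).
\]
By the weighted arithmetic-geometric mean inequality, $\kappa\ge\theta^{2-p}$, that is, $\kappa^{-1}W^{p-2}\le G^{p-2}$. The Cauchy--Schwarz inequality now gives
\[
M^2\le\Big(\int\kappa^{-1}W^{p-2}z^2\Big)\Big(\int\kappa W^{p-2}|\dd W|^2\Big)\le2Z(Z+M).
\]
Thus $M\le(1+\sqrt3)Z\le3Z$, as claimed.

From \eqref{eq:upper} we get $N_W''\le5Z\le\frac5{p-1}N_G''$, and so $N_W\le\frac5{p-1}N_G$ by \eqref{eq:principle}. Finally, $G^p-\varepsilon^p\le|g|^p$ because $p<2$. Letting $\varepsilon\downarrow0$ and using Fatou's lemma, we conclude that $\nor w_p^p\le\frac5{p-1}\nor g_p^p$.
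\end{proof}

\end{document}
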